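\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Arnold conjecture fails for Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1996 Xu asked for an Arnold conjecture on closed Poisson manifolds, and in particular whether every exact Lagrangian bisection of a Hausdorff symplectic groupoid meets the unit section. We show that the answer is no. Every closed connected manifold $M$ of dimension at least six carries a Poisson structure whose source-simply connected symplectic groupoid is Hausdorff and has an exact Lagrangian bisection meeting the units transversely in only $|\chi(M)|$ points. It follows that the symplectic groupoid of a closed Poisson manifold need not be geometrically bounded. We also displace the unit section over every closed connected orientable log-symplectic manifold of dimension at least six whose singular locus contains a vanishing cycle. In that case the groupoid is not Hausdorff.
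\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A closed Lagrangian submanifold of a symplectic manifold is constrained in two ways. Locally, its deformations are described by closed one-forms. Globally, it often cannot be moved off itself by a Hamiltonian isotopy. The basic instance of the second phenomenon is the homological Arnold conjecture, now a theorem \cite{Floer,FO,LT}. It says that the graph of a Hamiltonian diffeomorphism of a closed symplectic manifold $M$ meets the diagonal, and in at least $\dim H^\bullet(M;\mathbb Q)$ points if the intersection is transverse.

One would like to know how much of this survives in Poisson geometry. Geudens and Zambon \cite{GZ} studied the local side in log-symplectic manifolds. They showed that Lagrangians in the singular locus can have obstructed deformations, and that their moduli spaces under Hamiltonian isotopy are typically singular. The present paper concerns the global side.

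Counting fixed points is not the right problem on a Poisson manifold: if the Poisson structure is zero, every point is fixed. The right problem was formulated by Xu \cite[end of \S3]{Xu}. A Hamiltonian isotopy of an integrable Poisson manifold $M$ lifts to the symplectic groupoid, where it carries the unit section to an \emph{exact Lagrangian bisection}. Xu proposed that the Arnold conjecture for Poisson manifolds should bound the number of intersections of these two Lagrangians. Working with Hausdorff groupoids, he singled out the first case and expected a positive answer:
\begin{center}
\emph{Over a closed Poisson manifold, does every exact Lagrangian bisection\\ meet the unit section?}
\end{center}

There is good evidence for this. In the symplectic case it is the Arnold conjecture, and for the zero Poisson structure it says that a function has a critical point. The units are fixed by the inversion, an anti-symplectic involution, and Bai, Shelukhin, Wang and Xu \cite{BSWX} have proved the Arnold--Givental inequality for fixed loci of such involutions in all closed symplectic manifolds. In the log-symplectic setting there are Arnold-type bounds for a class of Hamiltonians with poles, due to Brugu\'es, Miranda and Oms \cite{BMO}, and a Floer theory for surfaces, due to Kirchhoff-Lukat \cite{KL}. The recent counterexamples to sharper forms of the symplectic Arnold conjecture \cite{OA1,OA2} affect neither the homological bound nor the existence of an intersection. To our knowledge, Xu's question has remained open.

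\medskip
\noindent\textbf{Summary of results.}
We write $\Sigma(M)$ for the source-simply connected symplectic groupoid of $M$. The self-intersection number of the unit section is $\pm\chi(M)$. Our main result says that in general nothing more can be said.

\begin{thmx}\label{A}
Let $M$ be a closed connected manifold of dimension at least $6$. There is a Poisson structure on $M$ such that $\Sigma(M)$ is a Hausdorff symplectic groupoid, and some exact Lagrangian bisection meets the unit section transversely in exactly $|\chi(M)|$ points.
\end{thmx}

When $\chi(M)=0$, for instance for $T^6$ or $S^7$, the bisection is disjoint from the units. This answers Xu's question negatively, under his own hypotheses. It also limits Floer theory in symplectic groupoids, as considered for example in \cite{Pascaleff}.

\begin{corx}\label{B}
Suppose $\chi(M)=0$ in Theorem \ref{A}. The Poisson structure can be chosen so that the unit section is a deformation retract of $\Sigma(M)$, is the whole fixed locus of the inversion, and is displaced by a compactly supported Hamiltonian isotopy. In particular, $\Sigma(M)$ is not geometrically bounded.
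\end{corx}

The Poisson structures in Theorem \ref{A} are built for the purpose and are very degenerate. If non-Hausdorff groupoids are allowed, the unit section can already be displaced over standard log-symplectic manifolds $(M,Z,\Pi)$. A \emph{vanishing cycle} is a loop in a symplectic leaf of $Z$ that is not contractible in this leaf, but whose push-off to one side of $Z$ is contractible in $M\setminus Z$.

\begin{thmx}\label{C}
Let $(M,Z,\Pi)$ be a closed connected orientable log-symplectic manifold of dimension at least $6$ that has a vanishing cycle. Then $\Sigma(M)$ has an exact Lagrangian bisection disjoint from the unit section.
\end{thmx}

We do not treat dimensions below six, regular Poisson structures, or log-symplectic manifolds without vanishing cycles.

The idea behind Theorem \ref{A} is as follows. On a regular leaf, an intersection with the units is a closed orbit that bounds a disc in the leaf, and whose action is critical in the transverse directions. We start with a function that is critical along circles. Near each circle we let the flow make a full turn. The time-one map does not notice the turn, but constant orbits become loops. By a Morse-theoretic argument, we trade the critical circle for two such loops lying in a single leaf. We then puncture this leaf, so that the loops stop being contractible.

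In nearby leaves the loops still bound discs, and normally this makes the groupoid non-Hausdorff. The key point is to give the area of these discs a saddle-shaped singularity, homogeneous of degree $\frac12$. Its infinite slope makes the groupoid Hausdorff, and its shape prevents new intersections from appearing.

That vanishing cycles cause non-Hausdorff groupoids is well known; see \cite{GL} for the log-symplectic case and \cite{dHL} for Hausdorff integrations in general. We cut off Poisson structures by Casimir functions as Cavalcanti and M\u{a}rcu\c{t} do in \cite{CM}. Displaceable exact Lagrangians in symplectic manifolds that are not geometrically bounded were found earlier, by unrelated methods, in \cite{Muller,Murphy}.

\medskip
\noindent\textbf{Organization of the paper.}
Background and some elementary tools are collected in \S\ref{sec:prelim}. The Poisson structures are constructed in \S\ref{sec:wall}, where we also prove that their groupoids are Hausdorff. In \S\ref{sec:plug} we construct the Hamiltonians and prove Theorem \ref{A} and Corollary \ref{B}. Theorem \ref{C} is proved in \S\ref{sec:log}, which depends only on \S\ref{sec:prelim}.

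\section{Exact Lagrangian bisections}\label{sec:prelim}

In this section we express intersections with the unit section in terms of Hamiltonian orbits. We then record three ways to control closed orbits.

\subsection{The symplectic groupoid}
A \emph{cotangent path} in a Poisson manifold $(M,\Pi)$ is a path $a\colon[0,1]\to T^*M$ whose base path has velocity $\Pi^\sharp a$. The groupoid $\Sigma(M)$ consists of cotangent paths up to cotangent homotopy. We use the following facts from \cite{CF1,CF2}.

\begin{enumerate}
\item[(F1)] A cotangent homotopy covers a homotopy inside a symplectic leaf. It preserves $\int_0^1\langle a,V\rangle\,dt$ for every Poisson vector field $V$ defined near that leaf.
\item[(F2)] If all leaves have $\pi_2=0$, or if $\Pi$ is nondegenerate on a dense set (see also \cite{Debord}), then $\Sigma(M)$ is a symplectic groupoid, possibly non-Hausdorff. The projection from $C^1$ cotangent paths to $\Sigma(M)$ is open.
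\item[(F3)] In that case, the source fibre over $x$ is a simply connected principal bundle over the leaf $\cO$ through $x$, and its structure group is the isotropy group $\Sigma_x$. So $\pi_0(\Sigma_x)=\pi_1(\cO)$, and the identity component of $\Sigma_x$ is simply connected if $\pi_2(\cO)=0$. The Lie algebra of $\Sigma_x$ is $\mathfrak g_x=\ker\Pi^\sharp_x$, and $\exp\xi$ is the class of the constant path $\xi$.
\end{enumerate}

A \emph{Hamiltonian} is a smooth function $H$ on $[0,1]\times M$, and $\varphi_H^t$ denotes its flow. \emph{Orbits} are always parametrized by $[0,1]$. An orbit is \emph{closed} if its endpoints agree.

\begin{defi}
The \emph{exact Lagrangian bisection} generated by $H$ is
\[
B_H\colon M\to\Sigma(M),\qquad B_H(x)=\big[t\mapsto dH_t(\varphi^t_H(x))\big].
\]
We call $x$ an \emph{intersection point} of $H$ if $B_H(x)=1_x$.
\end{defi}

Equivalently, $B_H(x)$ is the image of $1_x$ under the time-one flow of the pullback of $H$ by the target map. So these are the exact Lagrangian bisections of \cite[\S3]{Xu}. The Hamiltonian $(H\#K)_t=H_t+K_t\circ(\varphi_H^t)^{-1}$ has flow $\varphi^t_H\varphi^t_K$, and the same holds for the pullbacks. Hence
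\begin{equation}\label{eq:comp}
B_{H\#K}(x)=B_H(\varphi_K^1(x))\cdot B_K(x).
\end{equation}

By (F1), the orbit of an intersection point is closed and contractible in its leaf. All Poisson structures in this paper have the property
\begin{equation}\label{eq:star}
\exp\colon\mathfrak g_x\to\Sigma_x\ \text{ is injective for every }x. \tag{$\star$}
\end{equation}
It implies that a constant orbit of a time-independent $H$ is an intersection point exactly when it is a critical point of $H$.

\subsection{Controlling closed orbits}
A \emph{cutoff} is a compactly supported smooth function with values in $[0,1]$.

\begin{lemma}[Slow flows]\label{lem:slow}
Let $S$ be a compact subset of an open set $\Omega$ in a Poisson manifold. Let $F$ range over a family of functions on $\Omega$ that is $C^2$-bounded near $S$. For small $\eps>0$, the orbits of $\eps F$ that meet $S$ stay in $\Omega$, and the closed ones among them are constant.
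\end{lemma}

\begin{proof}
For small $\eps$, each such orbit stays in one of finitely many charts, in which the vector field has Lipschitz constant less than $2\pi$. By Yorke's theorem \cite{Yorke}, such a vector field has no nonconstant periodic orbit of period at most $1$.
\end{proof}

\begin{lemma}[Stabilization]\label{lem:stab}
Let $K$ be a function on a Poisson manifold, and $U$ an open set invariant under its flow. Let $Q$ be a quadratic form on the symplectic space $\CC^m$ such that $\varphi^1_Q$ does not have the eigenvalue $1$. Let $\nu$ be a cutoff on $\CC^m$ equal to $1$ near $0$, and let $W$ be an open set containing $\varphi_Q^t(\supp\nu)$ for $|t|\le1$.

There is $\delta>0$ with the following property. If $G$ is a Hamiltonian compactly supported in $U$ with $|G|<\delta$, then the orbits of $K+Q+\nu G_t$ that meet $U\times\supp\nu$ stay in $U\times W$. The closed ones have the form $(x(t),0)$, where $x(t)$ is a closed orbit of $K+G_t$.
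\end{lemma}

\begin{proof}
The first component stays in $U$, because it follows $X_K$ outside a compact subset of $U$. The second component satisfies $\dot\zeta=X_Q(\zeta)+G_t(x(t))X_\nu(\zeta)$. So it differs by $O(\delta)$ from the linear orbit through any of its points, and it stays in $W$. If $\zeta$ stays in a fixed ball on which $\nu=1$, then it is a linear orbit, and is closed only if it is zero. If it leaves this ball, then for small $\delta$ the number $|\zeta(0)|$ is bounded away from zero, and hence so is $|\zeta(1)-\zeta(0)|$.
\end{proof}

The third tool is passing to a rotating frame. Suppose that a function $\ell$ generates a circle action $R_t$, with $R_1=\mathrm{id}$. Let $K$ be an invariant function and put $F_0=K-\ell$. For any function $F$ we have
\begin{equation}\label{eq:rot}
\ell\#F=K+G_t,\qquad\text{where } G_t=(F-F_0)\circ R_{-t}.
\end{equation}
If all closed orbits of $F$ are constant, then the closed orbits of $K+G_t$ are exactly the curves $R_t(x)$ with $X_F(x)=0$.

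To produce such functions $F$ we will flatten $F_0$. For $0<\alpha<1$, an \emph{$\alpha$-profile} is a compactly supported smooth function $\sigma$ on $\RR$ with
\[
\sigma(t)=t\ \text{ near }0,\qquad t\sigma(t)\ge0,\qquad -\alpha\le\sigma'\le1 .
\]
Replacing $\sigma(t)$ by $c\,\sigma(t/c)$ makes its support and its supremum as small as we wish. We then say that $\sigma$ is \emph{small}.

We orient Hamiltonian flows on $\CC$ so that $\pi|z|^2$ generates the rotation $z\mapsto e^{2\pi it}z$.

\section{Vanishing cycles with a Hausdorff groupoid}\label{sec:wall}

We construct compactly supported Poisson structures on $S^1\times\RR^{n-1}$, for $n\ge6$, in which products of two discs degenerate to a product of two punctured discs. We derive a necessary condition for a cotangent loop to be null-homotopic (Lemma \ref{lem:area}), and use it to show that the groupoid is Hausdorff (Prop.~\ref{prop:haus}).

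\subsection{The Poisson structures}\label{subsec:wall}
On $N=S^1\times\RR^{n-1}$ we use the coordinates
\[
b=(\theta,s,y)\in(\RR/2\pi\ZZ)\times\RR\times\RR^{n-6},\qquad (z_1,z_2)\in\CC^2 .
\]
Put $b_0=(0,1,0)$, and let $\Pi_j$ be the standard Poisson structure of the $z_j$-plane.

Fix a radial cutoff $m$ on $\CC$ that equals $1$ for $|z|\le9$ and is positive exactly on $\Delta=\{|z|<10\}$. Fix also $c=c_0(b)c_1(z_1)c_1(z_2)$, where $c_0$ is a cutoff equal to $1$ for $|s|,|y|\le3$, and $c_1$ is a cutoff equal to $1$ for $|z|\le11$ and supported in $|z|\le12$. We first set
\[
\Pi^0=c\,\big(m(z_1)\Pi_1+m(z_2)\Pi_2\big).
\]
The expression in brackets is a family of product Poisson structures, and $c$ is a Casimir for it. So $\Pi^0$ is Poisson.

We now puncture the leaf over $b_0$ along the axes $z_1z_2=0$. This depends on the following data, which are arbitrary in this section:
\begin{itemize}
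\item a nondegenerate quadratic form $E$ in $b-b_0$, and linear coordinates $\beta=(\beta_+,\beta_-)$ centred at $b_0$ in which $E=|\beta_+|^2-|\beta_-|^2$;
\item a cutoff $\gamma(b)$ equal to $1$ near $b_0$, supported in a ball on which $|\beta|<1$ and $c_0=1$;
\item numbers $\eta,\kappa\in(0,1)$.
\end{itemize}
Let $V=\beta_+\partial_{\beta_+}-\beta_-\partial_{\beta_-}$ and $e=E/|\beta|^{3/2}$. For $\beta\neq0$ we have
\begin{equation}\label{eq:Ve}
Ve=2|\beta|^{1/2}-\tfrac32E^2|\beta|^{-7/2}\ \ge\ \tfrac12|\beta|^{1/2}.
\end{equation}
So $|de|$ is comparable to $|\beta|^{-1/2}$. For $b\neq b_0$ put
\[
\hat u_1=|\beta|^{-2}-\kappa e,\qquad \hat u_2=|\beta|^{-2},\qquad u_j=\gamma\hat u_j .
\]
Treating the cases $k_1+k_2\ne0$ and $k_1+k_2=0$ separately, we find that
\begin{equation}\label{eq:blow}
|k_1du_1+k_2du_2|\to\infty\quad\text{as }b\to b_0,\quad\text{for all }(k_1,k_2)\in\ZZ^2\setminus\{0\}.
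\end{equation}

Choose a nondecreasing smooth function $\tau$ on $[0,\infty)$ with $\tau(t)=t$ near $0$, and equal to a constant $\tau_0$ for $t\ge\pi\eta^2$. The positive functions $\rho_j=\tau_0/(\exp\hat u_j-1)$ extend smoothly by $\rho_j(b_0)=0$, because the derivatives of $\hat u_j$ grow only polynomially in $1/|\beta|$. Define
\begin{equation}\label{eq:Pi}
\Pi=g_1\Pi_1+g_2\Pi_2,\qquad g_j=c\,m(z_j)\,\frac{\rho_j+\tau}{\rho_j+\tau+\gamma\tau'},
\end{equation}
where $\tau$ and $\tau'$ are evaluated at $\pi|z_j|^2$. The fraction is a smooth function of $(b,z_j)$. It equals $1$ unless $b\in\supp\gamma$ and $|z_j|\le\eta$, and it vanishes only at $(b_0,0)$. As before, $\Pi$ is Poisson.

The formula is designed with the following property. Where $c=1$ and $b\ne b_0$, the disc of radius $|z_j|\le9$ in the $z_j$-plane has symplectic area
\begin{equation}\label{eq:A}
A_j=\pi|z_j|^2+\gamma\log\Big(1+\frac{\tau}{\rho_j}\Big)
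=\pi|z_j|^2+u_j+\gamma\log\frac{\rho_j+\tau}{\rho_j+\tau_0}.
\end{equation}
The last term vanishes for $|z_j|\ge\eta$. It is smooth across $b=b_0$ for $z_j\ne0$.

\subsection{Null-homotopic loops}
Let $N^\circ$ be the dense open set of points at which $b\ne b_0$, $|z_1|\neq 10$, $|z_2|\ne10$, and either $c>0$ or $c$ vanishes identically nearby. For $x\in N$ put $J(x)=\{j:g_j(x)>0\}$.

Let $x\in N^\circ$ and $J=J(x)$. Denote by $\bar b$ the coordinates $b$ together with the $z_j$ for $j\notin J$. The leaf through $x$ is $\{\bar b(x)\}\times\Delta^J$. It has a neighbourhood $W\times\Delta^J$ on which
\[
\Pi=\sum_{j\in J}g_j(\bar b,z_j)\,\Pi_j,
\]
with $g_j$ positive and radial in $z_j$. Let $A_j(\bar b,z_j)$ be the symplectic area of the disc of radius $|z_j|$, and let $\vartheta_j=\arg(z_j)/2\pi$.

\begin{lemma}\label{lem:area}
Let $a$ be a null-homotopic cotangent loop at $x\in N^\circ$. Its $\bar b$-component satisfies
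\begin{equation}\label{eq:area}
\int_0^1a_{\bar b}\,dt=\sum_{j\in J}T_j,\qquad
T_j=\oint\partial_{\bar b}A_j\,d\vartheta_j=\int_{C_j}\partial_{\bar b}(1/g_j)\,d\mathrm{area}.
\end{equation}
Here $C_j$ is any $2$-chain in $\Delta$ bounded by the loop $z_j(t)$.
\end{lemma}

\begin{proof}
In the smooth coordinates $\big(\bar b,\sqrt{A_j/\pi}\,e^{2\pi i\vartheta_j}\big)$ the Poisson structure is constant. So the derivatives in $\bar b$ at fixed $A_j$ and $\vartheta_j$ are Poisson vector fields. Since $\dot\vartheta_j=\langle a,\partial_{A_j}\rangle$, they pair with $a$ to give $a_{\bar b}-\sum_j\partial_{\bar b}A_j\,\dot\vartheta_j$. Now apply (F1). The second expression for $T_j$ follows from Stokes' theorem.
\end{proof}

\begin{prop}\label{prop:haus}
The groupoid $\Sigma(N)$ of the Poisson structure \eqref{eq:Pi} is a Hausdorff symplectic groupoid satisfying \eqref{eq:star}. Its isotropy groups are torsion-free, and its source fibres are diffeomorphic to $\RR^n$.
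\end{prop}

\begin{proof}
Every leaf is a product of at most two discs or punctured discs. So $\Sigma(N)$ is smooth by (F2). Since $g_j\ge0$, the differential $dg_j$ vanishes wherever $g_j$ does. Hence all the Lie algebras $\mathfrak g_x$ are abelian. By (F3), the exponential map identifies $\mathfrak g_x$ with the identity component of $\Sigma_x$, and $\pi_0(\Sigma_x)$ is free abelian. Each source fibre is then a principal $\mathfrak g_x$-bundle over the universal cover of a leaf, which is a Euclidean space. This proves everything except the Hausdorff property.

For that it suffices to show that the unit section is closed, since the diagonal is its preimage under the division map. Let $[a]$ lie in the closure of the units. Then $a$ is a loop, based at a point $x$ say. By (F2) and the density of $N^\circ$, there are null-homotopic cotangent loops $a^i\to a$ based at points $x^i\in N^\circ$. This holds for any representative $a$ of the class. Passing to a subsequence, we may assume that $J=J(x^i)$ is independent of $i$. It contains $J_0=J(x)$. Let $T^i_j$ be the terms of \eqref{eq:area} for the loop $a^i$.

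\smallskip
\noindent\emph{Claim. For $j\in J\setminus J_0$ we have $T^i_j\to0$ and $\int_0^1a^i_{z_j}dt\to0$.}

Put $r_i=g_j(x^i)$, so that $r_i\to0$, and fix $C>2\sup_{i,t}|a^i(t)|$. Consider the disc of radius $Cr_i$ in the $z_j$-direction centred at $x^i$. On this disc $dg_j=o(1)$, because $dg_j(x)=0$. Hence $g_j=r_i(1+o(1))$ there. The velocity of $z_j(t)$ is $g_ja^i_{z_j}$ turned by a right angle, and on the leaf $g_j$ depends on $z_j$ only. So $z_j(t)$ stays in the disc and has length $O(r_i)$. The cone over this loop has area $O(r_i^2)$, while $d(1/g_j)=o(r_i^{-2})$ on the disc. Thus $T_j^i\to0$. Since the loop is closed, $\int_0^1g_ja^i_{z_j}dt=0$. Dividing by $r_i$ proves the second assertion.

\smallskip
Suppose that the base loop of $a$ is not contractible in its leaf. Then $b(x)=b_0$ and $c(x)>0$, and the winding numbers $k_j$ of $z_j(t)$ around $0$, for $j\in J_0$, are not all zero. The function $c$ is constant on leaves and independent of $b$ near $b_0$. By \eqref{eq:A}, \eqref{eq:area} and the Claim,
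\[
\int_0^1a^i_b\,dt=\frac1{c(x^i)}\sum_{j\in J_0}k_j\,du_j\big(b(x^i)\big)+O(1).
\]
The left side is bounded, which contradicts \eqref{eq:blow}.

So the base loop is contractible in its leaf, and $[a]$ lies in the identity component of $\Sigma_x$. We may therefore take $a$ to be a constant path $\xi\in\mathfrak g_x$. Let $j\in J_0$. Then $\xi_{z_j}=0$. Moreover $T^i_j\to0$, because the loops $z_j(t)$ shrink to a point at which $g_j>0$. Now \eqref{eq:area} and the Claim show that all other components of $\xi=\lim_i\int_0^1a^i\,dt$ vanish too. Hence $[a]=1_x$.
\end{proof}

\section{Removing a critical circle}\label{sec:plug}

We now show that the Poisson structures of \S\ref{sec:wall} can absorb a Morse--Bott circle (Prop.~\ref{prop:plug}), and deduce Theorem \ref{A} and Corollary \ref{B}. The main work takes place in a four-dimensional model.

\subsection{Moving the critical points into one leaf}
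Let $P=S^1\times\RR\times\CC$, with coordinates $(\theta,s,w)$ and the standard Poisson structure in $w$. The function $\ell=\pi|w|^2$ generates the rotation $R_t$ of $w$. Fix $0<\alpha<1$ and put
\[
K=s^2+\alpha\ell,\qquad F_0=K-\ell=s^2-(1-\alpha)\ell .
\]
Both functions are critical along the circle $s=w=0$, which is a minimum of $K$ but a saddle of $F_0$. The compact set
\[
\Gamma=\{F_0=0,\ 0\le s\le1\}
\]
joins this circle to the leaf $Y=\{\theta=0,\ s=1\}$.

If $F$ is a function on $P$, a nondegenerate critical point $p$ of $F|_Y$ continues to a critical point $w_p(\theta,s)$ of $F(\theta,s,\cdot)$ for $(\theta,s)$ near $(0,1)$. We call $F(\theta,s,w_p(\theta,s))$ the \emph{reduced function} at $p$.

\begin{lemma}\label{lem:morse}
For every open neighbourhood $\Omega$ of $\Gamma$ there is a function $F$, with $F-F_0$ compactly supported in $\Omega$, such that:
\begin{enumerate}[(i)]
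\item $F$ has exactly two critical points $p_\pm$, and both lie in $Y\setminus\{w=0\}$;
\item the critical points of $F|_Y$ are $p_\pm$, which are nondegenerate, and $w=0$;
\item the reduced functions at $p_+$ and $p_-$ have the same nondegenerate Hessian at $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sqrt{(1-\alpha)\pi}\,w=x_1+ix_2$, so that $F_0=s^2-x_1^2-x_2^2$. We first work on the slice $x_2=0$, with coordinates $\theta$, $\xi=s+x_1$ and $\zeta=s-x_1$. There $F_0=\xi\zeta$, and $Y$ meets the slice in the line $L(t)=(0,2-t,t)$. For $0<d<\frac12$ consider the box
\[
\mathcal B=S^1\times(-d,2+d)\times(-d,d).
\]
As $d\to0$, it shrinks to the annulus $\{\zeta=0,\ 0\le\xi\le2\}\subset\Gamma$.

\smallskip
\noindent\emph{Step 1: bending the line.}
Let $I=[-d/2,d/2]$. Choose a real function $\Theta$, compactly supported in $(-d,d)$, with $\Theta(t)=7\pi t/(4d)$ on $I$. Let $I'\subset I$ be the subinterval on which $|\Theta|\le3\pi/4$, and let $t_\pm\in I'$ be the points with $\Theta=\pm\pi/2$. Choose two more smooth functions:
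\begin{itemize}
\item $k\colon\RR\to[0,1]$, nondecreasing in $|t|$, zero on $I'$ and equal to $1$ outside $I$;
\item $\Xi$, equal to $2-t$ outside $I'$, zero near $t_\pm$, and with values in $[0,2+d/2]$ on $I'$.
\end{itemize}
Put $\iota(t)=(\Theta(t),\Xi(t),tk(t))$.

We deform $L$ into $\iota$ in two stages. First we change the $\theta$-coordinate linearly from $0$ to $\Theta$. The curves are embedded because $\zeta=t$ on them. Then we interpolate the other two coordinates linearly. This affects only $t\in I$. There the $\theta$-coordinate is an embedding and $|\zeta|\le d/2$, whereas $\zeta=t$ outside $I$. So the curves remain embedded. All changes take place in $\mathcal B$. By isotopy extension there is a compactly supported diffeomorphism $\Phi$ of $\mathcal B$ with $\Phi\circ L=\iota$.

\smallskip
\noindent\emph{Step 2: breaking the circle.}
Let $\nu(\xi,\zeta)$ be a cutoff supported in $\mathcal B$ and equal to $1$ near $[0,2+d/2]\times I$. Put
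\[
F_1=\xi\zeta-\lambda\nu\sin\theta,\qquad 0<\lambda<d.
\]
For small $\lambda$, the only critical points of $F_1$ are $(\pm\pi/2,0,0)=\iota(t_\pm)$. Along $\iota$ we have
\[
F_1(\iota(t))=t(2-t)k(t)-\lambda\nu\sin\Theta(t).
\]
On $(-d,d)$ the first term is nondecreasing. It vanishes on $I'$ and has derivative at least $1$ outside $I$. On $I$ the second term has derivative $-\lambda\Theta'\cos\Theta$. This is positive on $I\setminus I'$, and its only zeros in $I'$ are simple zeros at $t_\pm$. So for small $\lambda$ the only critical points of $F_1\circ\iota$ in $(-d,d)$ are $t_\pm$, and they are nondegenerate.

Thus $F_2=F_1\circ\Phi$ has exactly two critical points $p_\pm=L(t_\pm)$. They are nondegenerate critical points of $F_2|_L$, whose only other critical point is $x_1=0$.

\smallskip
\noindent\emph{Step 3: matching the Hessians.}
Near $t_\pm$ the curve $\iota$ runs in the $\theta$-direction. For the Hessian of $F_1$, the orthogonal complement of this direction is the $(\xi,\zeta)$-plane. So both reduced functions of $F_2$ have a Hessian of signature $(1,1)$. These two Hessians differ by a linear map $A$, which we can take to have positive determinant.

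Choose a diffeomorphism of $\mathcal B$ that is supported near $p_+$, fixes $L$ pointwise, and close to $p_+$ acts by $A$ on $(\theta,s-1)$ while preserving $x_1$. It is obtained by cutting off a time-dependent linear vector field that vanishes on $L$. After composing $\Phi$ with it, the two Hessians agree.

\smallskip
\noindent\emph{Step 4: the variable $x_2$.}
The difference $F_2-\xi\zeta$ is supported in $\mathcal B$. It is $O(d)$, because both $\xi\zeta$ and $F_1$ are $O(d)$ on $\mathcal B$. Fix, independently of $d$, a cutoff $\nu_0(x_2)$ with small support that equals $1$ near $0$. Put
\[
F=F_0+\nu_0(x_2)(F_2-\xi\zeta).
\]
For small $d$, the function $F-F_0$ is supported in $\Omega$, and $\partial_{x_2}F=-2x_2+\nu_0'\,O(d)$ vanishes only for $x_2=0$. Near $x_2=0$ we have $F=F_2-x_2^2$. This gives (i)--(iii).
\end{proof}

The flow of this function $F$ is uncontrolled. We fix that by flattening $F_0$ near $\Gamma$ first.

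\begin{lemma}\label{lem:twist}
Let $U$ be an open neighbourhood of $\Gamma$ and let $\delta>0$. There is a function $\widetilde F$ satisfying (i)--(iii) of Lemma \ref{lem:morse}, such that $\widetilde F-F_0$ is compactly supported in $U$, $|\widetilde F-F_0|<\delta$, and all closed orbits of $\widetilde F$ are constant.
\end{lemma}

\begin{proof}
Let $\nu(s)$ be a cutoff equal to $1$ near $[0,1]$, and let $\sigma$ be an $\alpha$-profile. For $0<\eps<1$ put
\[
F_\eps=F_0-(1-\eps)\,\nu(s)\,\sigma(F_0).
\]
We take $\supp\nu$ close to $[0,1]$ and $\sigma$ small. Then the correction is supported in $U$ and is smaller than $\delta/2$, and $\nu(s)=1$ whenever $s^2\in\supp\sigma$. The function $F_\eps$ is rotation invariant, and
\[
\partial_\ell F_\eps=-(1-\alpha)\big(1-(1-\eps)\nu\sigma'(F_0)\big)\in(-1,0).
\]
So its flow turns $w$ by a nonzero fraction of a full turn. Its closed orbits and its leafwise critical points are therefore just the points with $w=0$. At these points $\partial_sF_\eps=2s\big(1-(1-\eps)\sigma'(s^2)\big)$. So $F_\eps$ is critical only along the circle $s=w=0$.

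We have $F_\eps=\eps F_0$ on a neighbourhood $\Omega\subset U$ of $\Gamma$ that does not depend on $\eps$. Let $F$ be given by Lemma \ref{lem:morse} for this $\Omega$, and put
\[
\widetilde F=F_\eps+\eps(F-F_0).
\]
This function equals $\eps F$ on $\Omega$, and $F_\eps$ outside $S=\supp(F-F_0)$. So it satisfies (i)--(iii). Its closed orbits that avoid $S$ are orbits of $F_\eps$, hence constant. For small $\eps$ we have $|\widetilde F-F_0|<\delta$, and the closed orbits that meet $S$ are constant by Lemma \ref{lem:slow}.
\end{proof}

\subsection{Puncturing the leaf}

\begin{prop}\label{prop:plug}
Let $n\ge6$ and let $Q$ be a nondegenerate quadratic form on $\RR^{n-1}$, viewed as a function on $N=S^1\times\RR^{n-1}$. Let $O$ be a neighbourhood of $S^1\times\{0\}$. There are a Poisson structure $\Pi$ and a Hamiltonian $H$ on $N$ such that
\begin{itemize}
\item $\Pi$ and $H-Q$ are compactly supported in $O$,
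\item $\Sigma(N)$ has the properties listed in Prop.~\ref{prop:haus},
\item $H$ has no intersection points.
\end{itemize}
\end{prop}

\begin{proof}
For a constant $C\ne0$, replacing $(\Pi,H)$ by $(\Pi/C,CH)$ changes neither the Lie groupoid nor the intersection points. Combining this with a dilation of $\RR^{n-1}$, we may assume that $O=N$. We may also change the sign of $Q$, so we may assume that $Q$ has at least three positive squares. Then, for any $\alpha>0$, a linear change of coordinates gives
\[
Q=s^2+Q_1(y)+\alpha\big(\ell+Q_2(v)\big),\qquad (s,y,w,v)\in\RR\times\RR^{n-6}\times\CC\times\CC .
\]
Here $\ell=\pi|w|^2$, and the forms $Q_1,Q_2$ are nondegenerate and independent of $\alpha$. If $n=6$ there is no variable $y$. Put
\[
z_1=\sqrt2\,w+\bar v,\qquad z_2=\sqrt2\,v+\bar w .
\]
This is a symplectic change of coordinates, because $dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2=dw\wedge d\bar w+dv\wedge d\bar v$. It identifies $N$ with the manifold of \S\ref{subsec:wall}. Along a circle $(R_tw,0)$ with $w\neq0$, the coordinates $(z_1,z_2)$ have winding numbers $(1,-1)$.

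\smallskip
\noindent\emph{Step 1: a function that is a Casimir near the axes.}
The compact sets
\[
\{b=b_0,\ z_1z_2=0,\ |z_1|,|z_2|\le12\}\quad\text{and}\quad\{y=0,\ v=0,\ 0\le s\le1,\ \ell=s^2\}
\]
are disjoint. Choose a cutoff $\psi$, supported in $\{s>\frac12\}$, that equals $1$ near the first set and vanishes near the second. Put
\[
H^0=s^2+Q_1+\alpha(1-\psi)(\ell+Q_2).
\]
Fix $\alpha<\frac12$ so small that the following hold.
\begin{itemize}
\item $\partial_sH^0>0$ on $\supp\psi$. So $H^0$ is critical only along $S^1\times\{0\}$.
\item All closed orbits of $H^0$ with respect to $\Pi^0$ are constant. This follows from Lemma \ref{lem:slow}, since $\Pi^0$ has compact support and $s^2+Q_1$ is a Casimir.
\item The time-one map of $\alpha Q_2$ on $\CC$ does not have the eigenvalue $1$.
\item $\Gamma\times\{y=0,v=0\}$ lies in the open set $\mathcal C=\{|s|,|y|<3,\ |z_1|,|z_2|<9\}\setminus\supp\psi$.
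\end{itemize}
On $\mathcal C$ the structure $\Pi^0$ is constant, and $H^0=K+Q_1+\alpha Q_2$.

\smallskip
\noindent\emph{Step 2: the Hamiltonian.}
Choose a relatively compact, rotation invariant open neighbourhood $U\subset P$ of $\Gamma$, and $r_0>0$, such that $\overline U\times\{|y|,|v|\le r_0\}\subset\mathcal C$. Choose cutoffs $\nu_1(y)$ and $\nu_2(v)$ supported in much smaller balls, and $r>0$ such that both equal $1$ on the ball of radius $r$. For small $\delta$, let $\widetilde F$ be given by Lemma \ref{lem:twist}. Define
\[
H_t=H^0+\nu_1(y)\nu_2(v)G_t,\qquad G_t=(\widetilde F-F_0)\circ R_{-t}.
\]
The set $\mathcal U=U\times\supp\nu_1\times\supp\nu_2$ contains the support of $H_t-H^0$ and the critical circle of $H^0$. By Lemma \ref{lem:stab}, orbits that meet $\mathcal U$ stay in $\mathcal C$, and the closed ones have $v=0$. The coordinate $b$ is constant along orbits. By \eqref{eq:rot}, every closed orbit of $H$ with respect to $\Pi^0$ is therefore of one of three types.
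\begin{enumerate}[(a)]
\item It avoids $\mathcal U$. Then it is a constant orbit of $H^0$ at which $dH^0\neq0$.
\item It meets $\mathcal U$, and $|y|\ge r$. Then $\int_0^1\partial_yH_t\,dt=dQ_1(y)+O(\delta)$, which is nonzero for small $\delta$.
\item It meets $\mathcal U$, and $|y|<r$. Then it has the form $(b,R_tw,0)$, where $(\theta,s,w)\in U$ and $w$ is a critical point of $\widetilde F(\theta,s,\cdot)$. Along it we have $\partial_bH_t=\partial_b(\widetilde F+Q_1)(b,w)$.
\end{enumerate}

\smallskip
\noindent\emph{Step 3: the Poisson structure.}
Let $h_\pm(b)$ be the sum of $Q_1(y)$ and the reduced function of $\widetilde F$ at $p_\pm$. By (i) and (iii), both functions are critical at $b_0$, and their Taylor series there have the same nondegenerate quadratic part. Call it $E$. We apply \S\ref{subsec:wall} to this $E$, choosing $\supp\gamma\subset\{|y|<r\}$ and $\eta$ so small that:
\begin{itemize}
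\item $\psi=1$ near the set $\{b\in\supp\gamma,\ \min_j|z_j|\le\eta,\ \max_j|z_j|\le12\}$;
\item for $b\in\supp\gamma$, every critical point of $\widetilde F(\theta,s,\cdot)$ in $\overline U$ is one of the points $w_{p_\pm}(\theta,s)\ne0$;
\item $Vh_\pm\ge|\beta|^2$ on $\supp\gamma$.
\end{itemize}
The second condition can be met by (ii) and compactness, since $\overline U$ does not contain the point $w=0$ of $Y$. The third can be met because $VE=2|\beta|^2$. As $\gamma$ is constant near $b_0$, inequality \eqref{eq:Ve} allows us to choose $\kappa$ so small that
\begin{equation}\label{eq:nocrit}
V(h_\pm+\kappa\gamma e)\ \ge\ |\beta|^2+\kappa\,e\,V\gamma\ >\ 0\qquad\text{on }\supp\gamma\setminus\{b_0\}.
\end{equation}
Let $\Pi$ be the Poisson structure \eqref{eq:Pi}. It differs from $\Pi^0$ only at points near which $H_t=s^2+Q_1$, and this function is a Casimir for both. So $H$ has the same orbits for $\Pi$ as for $\Pi^0$.

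\smallskip
\noindent\emph{Step 4: there are no intersection points.}
Suppose that some closed orbit starts at an intersection point of $H$ with respect to $\Pi$. By \eqref{eq:star} it is not of type (a). So it lies in $\mathcal C$.

If $b\notin\supp\gamma$, then Lemma \ref{lem:area} gives $\int_0^1\partial_bH_t\,dt=0$. This excludes type (b). For type (c) it says that $y=0$ and that $(\theta,s,w)$ is a critical point of $\widetilde F$. By (i) this forces $b=b_0$, a contradiction.

So $b\in\supp\gamma$. The orbit is then of type (c) with $w=w_{p_\pm}(\theta,s)$. It has winding numbers $(1,-1)$, and $|z_1|,|z_2|>\eta$ along it. If $b=b_0$, its leaf is a product of two punctured discs, in which it is not contractible. If $b\neq b_0$, then Lemma \ref{lem:area} and \eqref{eq:A} give
\[
dh_\pm(b)=du_1(b)-du_2(b)=-\kappa\,d(\gamma e)(b).
\]
This contradicts \eqref{eq:nocrit}.
\end{proof}

\subsection{Closed manifolds}
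We use a theorem of Asimov \cite{Asimov}. Let $W$ be a compact connected manifold of dimension $n\geq4$, whose boundary is split into two possibly empty parts $\partial_\pm W$, each a union of components. If $\chi(W)=\chi(\partial_-W)$, then $W$ is obtained from a collar of $\partial_-W$ by attaching round handles $S^1\times D^k\times D^{n-k-1}$.

\begin{proof}[Proof of Theorem \ref{A}]
We choose a compact submanifold $M_0\subset M$ of codimension zero, contained in a ball. It is empty if $\chi(M)=0$. It is a union of $\chi(M)$ disjoint balls if $\chi(M)>0$. If $\chi(M)<0$, it is a thickened graph, consisting of $S^1\times D^{n-1}$ and $|\chi(M)|$ one-handles. In every case $\chi(M_0)=\chi(M)$. Also $\chi(\partial M_0)=0$, since $n$ is even whenever $M_0$ is nonempty.

So the closure $W$ of $M\setminus M_0$ is connected and has $\chi(W)=0=\chi(\partial W)$. By Asimov's theorem, $M$ decomposes into round handles and $|\chi(M)|$ ordinary handles. As usual, such a decomposition comes from a function $h$. Its critical set consists of $|\chi(M)|$ nondegenerate points and finitely many circles. Each circle has a neighbourhood $S^1\times D^{n-1}$ on which $h$ is a constant plus a nondegenerate quadratic form.

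Apply Prop.~\ref{prop:plug} inside disjoint neighbourhoods of the circles. Extend the Poisson structures by zero and the Hamiltonians by $h$. These neighbourhoods and the complement of $\supp\Pi$ form an open cover of $M$ by unions of leaves. Over each member of the cover the groupoid is smooth and Hausdorff. So the same holds for $\Sigma(M)$. There are no intersection points in the chosen neighbourhoods. Elsewhere the groupoid is $T^*M$ and the bisection is the graph of $dh$, which meets the zero section transversely in $|\chi(M)|$ points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Take the Poisson structure just constructed. By Prop.~\ref{prop:haus} its isotropy groups are torsion-free, so the inversion fixes only the units. The source map is a surjective submersion with fibres diffeomorphic to $\RR^n$. By \cite{Meigniez}, every such map is a fibre bundle. Hence the unit section is a deformation retract of $\Sigma(M)$.

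The flow of the pullback of $H$ displaces the unit section. Since $\Sigma(M)$ is Hausdorff, we can cut this Hamiltonian off outside the compact trace of the isotopy. In a geometrically bounded symplectic manifold, a closed Lagrangian that bounds no disc of nonzero area cannot be displaced \cite{Gromov85,ALP}. As $\pi_2(\Sigma(M),M)=0$, the last assertion follows.
\end{proof}

\section{Log-symplectic manifolds}\label{sec:log}

In this section we prove Theorem \ref{C}. We find a normal form around a disc bounded by a vanishing cycle (Lemma \ref{lem:model}). In this model we push a critical point onto the singular locus, where its orbit is not contractible (Lemma \ref{lem:push}). We then apply this to all critical points of a Morse function.

Let $(M^{2n},Z,\Pi)$ be as in Theorem \ref{C}. Thus $\wedge^n\Pi$ vanishes transversely along $Z$, and $n\ge3$. The groupoid $\Sigma(M)$ is smooth by (F2). The isotropy Lie algebra is zero off $Z$, and two-dimensional and non-abelian on $Z$. The only connected group with the latter Lie algebra is the $ax+b$ group, so \eqref{eq:star} holds.

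\begin{ex}
The following construction is taken from \cite{Cavalcanti}. A smooth fibre $T^2$ of a rational elliptic surface has a symplectic neighbourhood $T^2\times D^2$ with simply connected complement. Multiply the Poisson structure of $D^2$ by a radial function that has two simple zeros and equals $1$ near the centre and the boundary. The result is log-symplectic, and every essential loop in $T^2$ gives a vanishing cycle in the outer component of $Z$. Products with closed symplectic manifolds give examples in every even dimension at least six.
\end{ex}

\subsection{A normal form}
Let $X=T^*\RR^2$, with coordinates $(q,p)$ and $r=|q|$. Let $\mu$ be the angular momentum, normalized so that its flow $R_t$ turns $q$ and $p$ through the angle $2\pi t$. It is a quadratic form of signature $(2,2)$. In polar coordinates, with $\vartheta\in\RR/\ZZ$, the canonical Poisson structure is $\partial_\mu\wedge\partial_\vartheta+\partial_{p_r}\wedge\partial_r$. We replace it by the log-symplectic structure
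\[
\partial_\mu\wedge\partial_\vartheta+g(r)\,\partial_{p_r}\wedge\partial_r ,
\]
where $g=1$ for $r\le\frac34$, $g>0$ for $r<1$, and $g=1-r$ for $r\ge\frac9{10}$. The flow of $\mu$ is still $R_t$. Let $D=\{p=0,\ r\le1\}$.

\begin{lemma}\label{lem:model}
Some neighbourhood of $D\times\{0\}$ in $X\times\CC^{n-2}$ is Poisson diffeomorphic to an open subset of $M$. The circles $(R_tx,\zeta)$ with $r(x)=1$ correspond to loops that are not contractible in their leaves.
\end{lemma}

\begin{proof}
Let $C\subset\cO$ be a vanishing cycle. Since $\dim\cO\ge4$, we may assume that it is embedded. Near $Z$ we have $\Pi=V_{mod}\wedge t\partial_t+\Pi|_Z$, where $V_{mod}$ is a Poisson vector field on $Z$ transverse to the leaves \cite{GMP}. Flowing along $V_{mod}$, we identify a neighbourhood of $C$ in $M$ with the product of a neighbourhood of $C$ in $\cO$ and a neighbourhood of $0$ in $(\RR^2,\partial_\phi\wedge t\partial_t)$. We may assume that the push-offs $C\times\{(0,t)\}$ with $t>0$ are contractible in $M\setminus Z$. They sweep out an isotropic cylinder.

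Cap this cylinder off with a disc in $M\setminus Z$. By inserting small loops into $C$ within a Darboux chart of $\cO$, we can make the symplectic area of the cap zero. Gromov's $h$-principle for isotropic immersions \cite[\S3.4.2]{Gromov86}, \cite{EM} now lets us make the cap an isotropic immersion, relative to the cylinder. Indeed, its cohomological hypothesis is the vanishing of the area. Its formal hypothesis holds because the space of isotropic $2$-frames in $\CC^n$ retracts to $U(n)/U(n-2)$, which is simply connected. Since $2n>4$, a generic isotropic perturbation makes the disc embedded.

Trivialize the symplectic normal bundle of the disc, independently of $t$ near $Z$. This frames $C$ in $\cO$. By the isotropic neighbourhood theorem \cite{Weinstein}, a neighbourhood of $C$ in $\cO$ is isomorphic to a neighbourhood of the circle in $T^*S^1\times\CC^{n-2}$, compatibly with the framing. Putting $r=1-t$ and $p_r=-\phi$ gives the required map near $\partial D\times\{0\}$. The relative form of the same theorem, applied in $M\setminus Z$, extends it along $D\times\{0\}$.

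For the last assertion, note that the flow of $V_{mod}$ maps $\cO$ diffeomorphically onto the leaf of the given circle, and takes $C$ to a loop homotopic to that circle.
\end{proof}

\begin{remark}
In this model $B_\mu$ is a unit for $r<1$ but not for $r=1$. So $\Sigma(M)$ is not Hausdorff, in agreement with \cite{GL}. This is why $\chi(M)$ plays no role in Theorem \ref{C}.
\end{remark}

\begin{lemma}\label{lem:push}
Let $0<\alpha<1$ and $\delta>0$, and let $U\subset X$ be an invariant open neighbourhood of $D$. There is a Hamiltonian $G$, compactly supported in $U$ and with $|G|<\delta$, such that every closed orbit of $\alpha\mu+G_t$ has the form $R_tx$ with $r(x)=1$.
\end{lemma}

\begin{proof}
Put $F_0=(\alpha-1)\mu$. Choose a cutoff $\nu=\nu_1(r)\nu_2(|p|^2)$ that is supported in $U$ and equals $1$ near $D$, with $\nu_2$ nonincreasing. For a small $\alpha$-profile $\sigma$ and $0<\eps<1$, put
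\[
F_\eps=(\alpha-1)\big(\mu-(1-\eps)\,\nu\,\sigma(\mu)\big).
\]
We claim that the origin is the only closed orbit of $F_\eps$. Along an orbit, $\mu$ is constant and $\dot r=O(\sup|\sigma|)$. So each orbit stays in $\{r<\frac34\}$ or stays in $\{r>\frac14\}$.

On $\{r<\frac34\}$ the Poisson structure is canonical, and $F_\eps$ is a function of $\mu$ and $|p|^2$. So $p$ turns at the constant rate $(\alpha-1)(1-(1-\eps)\nu\sigma')\in(-1,0)$, and a closed orbit has $p=0$. Then $q$ turns at the same rate, so $q=0$.

On $\{r>\frac14\}$ we use $|p|^2=p_r^2+\mu^2/(2\pi r)^2$ to compute
\[
\dot\vartheta=(\alpha-1)\Big(1-(1-\eps)\nu\sigma'-(1-\eps)\,\nu_1\nu_2'\,\frac{2\mu\,\sigma(\mu)}{(2\pi r)^2}\Big).
\]
The last summand, taken with its sign, is nonnegative, and it is small when $\sigma$ is small. So $-1<\dot\vartheta<0$, and the orbit is not closed. This proves the claim.

We have $F_\eps=\eps F_0$ on a connected neighbourhood $\Omega\subset U$ of $D$ that does not depend on $\eps$. Let $\Phi$ be a compactly supported diffeomorphism of $\Omega$ that takes a point of $\partial D$ to the origin. Put $F=F_0\circ\Phi$ and $\widetilde F=F_\eps+\eps(F-F_0)$. By the claim and Lemma \ref{lem:slow}, for small $\eps$ all closed orbits of $\widetilde F$ are constant and lie in $\Omega$. They are then zeros of $X_F$. The only critical point of $F$ has $r=1$, and the Poisson structure is nondegenerate for $r\neq1$. So all these zeros have $r=1$. Now define $G$ by \eqref{eq:rot}, with $\mu$ in place of $\ell$ and $\widetilde F$ in place of $F$.
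\end{proof}

\subsection{Removing all intersection points}
Lemma \ref{lem:push} applies to critical points whose index and coindex are at least $2$. The other critical points are first brought into this range by a full turn in one complex direction.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: a flattened Morse function.}
Let $h$ be a Morse function on $M$. Near each critical point write $h=\mathrm{const}+\sum_{j=1}^{2n}\pm x_j^2$, with the last two signs equal. We take these two signs positive if the index is at most $1$, and negative if the coindex is at most $1$.

Define $h_0$ by subtracting $\nu\sum_{j\le2n-2}\pm\sigma(x_j^2)$ from $h$ in each chart. Here $\nu$ is a cutoff equal to $1$ near the critical point, and $\sigma$ is a small profile. For $0<\eps\le1$, the function $h_\eps=(1-\eps)h_0+\eps h$ has the same critical points as $h$. Where $\nu=1$ this follows from $\sigma'\le1$. Elsewhere it holds because the correction is $C^1$-small.

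Translate $D\times\{0\}$ in the $\CC^{n-2}$-direction of Lemma \ref{lem:model} to get one copy for each critical point. Choose disjoint compact convex neighbourhoods $N_i$ of these copies, and recentre the coordinates on each. Write them as $(x',w)$, where $w$ is the last complex coordinate, and put $\ell=\pi|w|^2$.

By the disc theorem, some diffeomorphism of $M$ maps each $N_i$ into the corresponding Morse chart by a small homothety, up to a reflection. We pull back $h$ and $h_0$ by it. The critical points are now the origins of the $N_i$, and on $N_i$ we have
\[
h_\eps=\mathrm{const}+\eps Q_i(x')\pm\lambda\ell ,
\]
with $Q_i$ nondegenerate and $\lambda>0$. Finally we multiply $h$ and $h_0$ by a small constant. By Lemma \ref{lem:slow}, we may then assume that $\lambda\le\frac12$ and that all closed orbits of all the $h_\eps$ are constant.

\smallskip
\noindent\emph{Step 2: changing the index.}
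We work in one $N_i$. Put $k=1$ if the index or the coindex is at most $1$, and $k=0$ otherwise. Let $\nu(x')$ be a cutoff equal to $1$ near the disc, with $\supp\nu\times\{0\}$ in the interior of $N_i$. Let $\sigma$ be a small $\lambda$-profile. Put
\[
H^\eps=h_\eps\pm(1-\eps)(k-\lambda)\,\nu(x')\,\sigma(\ell).
\]
For small $\eps$ and $\sigma$, the orbits that meet the support of the correction stay in $N_i$. On $N_i$ we have
\[
\pm\partial_\ell H^\eps=\lambda+(1-\eps)(k-\lambda)\nu\sigma'\in(0,1).
\]
So such an orbit can be closed only if $w=0$ along it, and there $dH^\eps=dh_\eps$. We make this change in every $N_i$. Then all closed orbits of $H^\eps$ are constant, and its only critical points are the origins.

There is a connected neighbourhood $\Omega=\Omega'\times\{|w|<r_0\}$ of $D\times\{0\}$ in $N_i$, independent of $\eps$, on which
\[
H^\eps=\mathrm{const}\pm k\ell+\eps F,\qquad F=Q_i\pm(\lambda-k)\ell .
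\]
The quadratic form $F$ is nondegenerate. Since $2n\ge6$, its index and coindex are both at least $2$.

\smallskip
\noindent\emph{Step 3: pushing the critical point onto $Z$.}
There is a linear map $A$ with $F\circ A=\mu(q,p)+Q'(\zeta)$, where $Q'$ is a nondegenerate form on $\CC^{n-2}$. Composing with a reflection in $\zeta$ that preserves $Q'$, we may assume $\det A>0$. The maps $(q,p,\zeta)\mapsto(cq,p/c,\zeta)$ preserve $\mu+Q'$. Composing with one of them for small $c$, we may assume that $A$ maps a thin compact convex neighbourhood of $D\times\{0\}$ into $\Omega$. By the disc theorem, $A$ agrees on this neighbourhood with a compactly supported diffeomorphism $\Phi$ of $\Omega$. The function $F'=F\circ\Phi$ equals $\mu+Q'$ near $D\times\{0\}$, and its only critical point is the origin.

Let $S\subset\Omega$ be a compact neighbourhood of $(D\times\{0\})\cup\supp(F'-F)$. Fix $\eps$ so small that Lemma \ref{lem:slow} applies to $\eps F'$ and $S$, and that $\varphi^1_{\eps Q'}$ does not have the eigenvalue $1$. Now apply Lemma \ref{lem:push} with $\alpha=\eps$ and Lemma \ref{lem:stab} with $Q=\eps Q'$, taking $U\times W$ inside $S$ and inside the region where $F'=\mu+Q'$. We obtain a Hamiltonian
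\[
L_t=\eps F'+\nu_0(\zeta)G_t
\]
on $\Omega$, where $\nu_0$ is a cutoff. Its closed orbits that meet $U\times\supp\nu_0$ are not contractible in their leaves, by Lemma \ref{lem:model}. Its other closed orbits that meet $S$ are constant orbits of $\eps F'$ at which $dF'\ne0$. So the orbits of $L$ that meet $S$ stay in $\Omega$, and none of them starts at an intersection point.

Let $\varrho^t$ be the flow of $\pm k\ell$, which preserves $\Omega$. Define
\[
H_t=H^\eps+(L_t-\eps F)\circ\varrho^{-t},
\]
making this change in every $N_i$. On $\Omega$ we have $H=(\pm k\ell)\#L$, up to a constant. The bisection $B_{\pm k\ell}$ is the unit section over $\Omega$, since its cotangent loops contract within the symplectic factor $\{|w|<r_0\}$.

Suppose that the orbit of $x$ under $H$ lies in $\varrho^t(S)$ at some time $t$. Then the orbit of $x$ under $L$ meets $S$, and \eqref{eq:comp} gives $B_H(x)=B_L(x)\neq1_x$. Every other orbit of $H$ is an orbit of $H^\eps$ that avoids the origins. If it is closed, then it is constant and not critical, so by \eqref{eq:star} it gives no intersection point. Hence $B_H$ is disjoint from the unit section.
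\end{proof}

\end{document}
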